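\documentclass[reqno,oneside,12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{mathptmx}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\P}{\mathbf P}
\newcommand{\Prob}[1]{\P\left\{#1\right\}}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\II}{\boldsymbol{I}}
\newcommand{\Matr}{\mathsf{M}_d}
\newcommand{\RM}{\R^d\times\Matr}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\sH}{\mathcal{H}}
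\newcommand{\sP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Affine images covering a random sample]{A short proof of the
  limit theorem for affine images of a convex body covering a random
  sample}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Consider the affine maps under which the image of a convex body $K$
  covers a uniform sample from $K$. Kabluchko, Marynych and Molchanov
  proved that the set of these maps, rescaled around the identity,
  converges in distribution to the zero cell of a Poisson hyperplane
  tessellation. We give a short proof of their theorem. Ordering the
  sample by the gauge function of $K$ yields an explicit coupling,
  under which the theorem reduces to a first-order expansion at
  finitely many points. The argument also removes the convexity
  assumption on the family of admissible maps.
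\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $K$ be a compact convex set in $\R^d$ with the origin in its
interior, and let $\Xi_n=\{\xi_1,\dots,\xi_n\}$ consist of $n$
independent points uniformly distributed in $K$. Writing $\Matr$ for
the space of real $d\times d$ matrices, put
\begin{displaymath}
  \fX_n:=\big\{(x,C)\in\RM:\Xi_n\subseteq\exp(C)(K+x)\big\}.
\end{displaymath}
This set describes, in logarithmic coordinates, the affine images of
$K$ that cover the sample. It was introduced by Kabluchko, Marynych
and Molchanov \cite{KMM} in their study of $(K,\HH)$-hulls, which are
intersections of such images over a family $\HH$ of affine maps. Their
main result, Theorem~4.1 in \cite{KMM}, states that $(n\fX_n)\cap\fF$
converges in distribution to the intersection of $\fF$ with a Poisson
zero cell, for each closed convex set $\fF\subseteq\RM$ containing the
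origin.

The case of translations was settled earlier by Richey and Sarkar
\cite{RS} for a ball and by Marynych and Molchanov \cite{MM} for a
general convex body; see \cite{Vis} and \cite{MS} for further
developments of that case. The only proof of the full theorem known to
us is the one in \cite{KMM}. It derives the convergence of a marked
point process of polar bodies from a volume expansion due to Kiderlen
and Rataj \cite{KR}, encloses the nonconvex set $n\fX_n$ between two
convex ones, and passes from inclusion probabilities to convergence in
distribution. The intersection with $\fF$, which may have no interior
points, needs separate arguments. These steps rest on an appendix of
nine auxiliary results.

Our proof uses none of these tools. In polar coordinates adapted to
$K$, the depth of a uniform point below the boundary is exponentially
distributed and independent of its direction. Hence the samples of all
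sizes can be built from one sequence of exponential variables and one
sequence of boundary points, in such a way that the $k$th outermost
point approaches a fixed boundary point along a fixed ray. On a
bounded set of pairs $(x,C)$ only finitely many points matter, and for
each of them it suffices to differentiate the gauge function of $K$ at
one place. Finally, the first exponential variable shifts all limiting
constraints by the same amount. This rules out ties, and so the
intersection with an arbitrary closed set $\fF$ comes for free.

The ingredients are not new. Polar coordinates with respect to the
cone measure are standard, see, e.g., \cite{NR}. The representation of
exponential order statistics is due to R\'enyi \cite{Ren}, and the
device of turning a weak limit theorem into an almost sure one by
means of order statistics is borrowed from LePage, Woodroofe and Zinn
\cite{LWZ}. For translates of a ball, a different coupling appears in
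\cite{RS}. Linearised constraints with a Poisson limit are familiar in
nonregular estimation, see \cite{Kni}. Closest in spirit to our
Lemma~\ref{lem:uniform} is the work of Henze and Klatt \cite{HK} on
smallest enclosing balls of spherically symmetric samples, where a
maximum of linearised constraints is handled by point process
convergence and truncation; see also \cite{Hen}.

Section~\ref{sec:samples} constructs the coupling, and
Section~\ref{sec:limit} states and proves the limit theorem.
Section~\ref{sec:families}, which is not needed for the proof, treats
more general families of affine maps. The textbook facts (A1)--(A5)
that we use are stated in the Appendix.

\section{Random samples from \texorpdfstring{$K$}{K}}
\label{sec:samples}

Denote by $V_d$ the volume and by $\sH^{d-1}$ the $(d-1)$-dimensional
Hausdorff measure. Let $\Sigma$ be the set of points $y\in\partial K$
at which $K$ has exactly one outer unit normal, denoted by
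$u_K(y)$. The gauge function
\begin{displaymath}
  \rho(y):=\inf\{\lambda>0:y\in\lambda K\},\quad y\in\R^d,
\end{displaymath}
is convex, positively homogeneous and Lipschitz, with $K=\{\rho\leq1\}$
and $\partial K=\{\rho=1\}$. By homogeneity, $v$ is a subgradient of
$\rho$ at $y\in\partial K$ if and only if $\langle y,v\rangle=1$ and
$\langle w,v\rangle\leq1$ for all $w\in K$. In other words, the
subgradients are the vectors $u/\langle y,u\rangle$, where $u$ is an
outer unit normal at $y$; here $\langle y,u\rangle>0$, since the origin
is interior to $K$. By (A1), $\rho$ is differentiable at
$y\in\partial K$ precisely when $y\in\Sigma$, and then
\begin{equation}
  \label{eq:gradient}
  \nabla\rho(y)=\frac{u_K(y)}{\langle y,u_K(y)\rangle}.
\end{equation}

Thus, away from the origin, $\rho$ is differentiable exactly at the
points $ry$ with $r>0$ and $y\in\Sigma$, where
$\|\nabla\rho(ry)\|^{-1}=\langle y,u_K(y)\rangle$. Let $f\geq0$ be a
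Borel function vanishing outside $K$. Apply the coarea formula (A2) to
the function which equals $f/\|\nabla\rho\|$ at these points and zero
elsewhere. This gives
\begin{equation}
  \label{eq:polar}
  \frac{1}{V_d(K)}\int_K f(w)\,\dd w
  =\int_0^1 d\,r^{d-1}\int_\Sigma f(ry)\,\nu(\dd y)\,\dd r,
  \qquad
  \nu(\dd y):=\frac{\langle y,u_K(y)\rangle}{d\,V_d(K)}\,\sH^{d-1}(\dd y).
\end{equation}
Taking $f=1$ on $K$ shows that $\nu$ is a probability measure on
$\Sigma$. Substituting $r=e^{-\tau}$, we see that a uniform point in
$K$ has the form $e^{-\tau}\zeta$, where $\tau$ is exponential with
rate $d$, the point $\zeta$ has distribution $\nu$, and the two are
independent.

Let $E_1,E_2,\ldots$ be exponential random variables with rate $d$,
and let $\eta_1,\eta_2,\ldots$ be random points of $\Sigma$ with
distribution $\nu$, all of them independent. Define
\begin{equation}
  \label{eq:coupling}
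  s_k:=\sum_{j=1}^k E_j,\qquad
  s_{n,k}:=\sum_{j=1}^k\frac{n}{n-j+1}\,E_j,\qquad
  \xi_{n,k}:=e^{-s_{n,k}/n}\,\eta_k,\qquad 1\leq k\leq n.
\end{equation}
Note that $s_{n,k}$ increases in $k$, and that $s_{n,k}\to s_k$ as
$n\to\infty$ for each fixed $k$.

\begin{lemma}
  \label{lem:sample}
  The vector $(\xi_{n,1},\dots,\xi_{n,n})$ is distributed as the
  sample $\Xi_n$ listed in decreasing order of $\rho$.
\end{lemma}
\begin{proof}
  Write $\xi_i=e^{-\tau_i}\zeta_i$ as above and sort the points by
  increasing $\tau_i$. The sorting permutation depends on the $\tau_i$
  only. Therefore, the permuted $\zeta_i$ are still independent with
  distribution $\nu$, and independent of the $\tau_i$. By (A3), the
  sorted $\tau_i$ are jointly distributed as
  $s_{n,1}/n,\dots,s_{n,n}/n$.
\end{proof}

\section{The limit theorem for \texorpdfstring{$\fX_n$}{Xn}}
\label{sec:limit}

The generalised curvature measure $\Theta_{d-1}(K,\cdot)$ is the image
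of $\sH^{d-1}$, restricted to $\Sigma$, under the map
$y\mapsto(y,u_K(y))$. As in \cite{KMM}, let $\sP_K$ be the Poisson
process on $(0,\infty)\times\partial K\times S^{d-1}$ with intensity
measure $V_d(K)^{-1}\,\dd t\otimes\Theta_{d-1}(K,\cdot)$, and put
\begin{displaymath}
  \fZ_K:=\bigcap_{(t,\eta,u)\in\sP_K}
  \big\{(x,C)\in\RM:\langle C\eta+x,u\rangle\leq t\big\},
  \qquad \check{\fZ}_K:=\{-z:z\in\fZ_K\}.
\end{displaymath}

\begin{theorem}
  \label{thm:main}
  Let $K$ be a compact convex set in $\R^d$ with the origin in its
  interior. Then
  \begin{equation}
    \label{eq:capacity}
    \Prob{(n\fX_n)\cap\fL\neq\emptyset}\to
    \Prob{\check{\fZ}_K\cap\fL\neq\emptyset}
    \quad\text{as}\quad n\to\infty
  \end{equation}
  for every compact set $\fL\subseteq\RM$. Consequently, for every
  closed set $\fF\subseteq\RM$, the random closed sets
  $(n\fX_n)\cap\fF$ converge in distribution to $\check{\fZ}_K\cap\fF$
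  with respect to the Fell topology.
\end{theorem}

\begin{remark}
  Theorem~4.1 in \cite{KMM} is the second claim for a convex $\fF$
  containing the origin. In that case the limit is convex, being the
  intersection of $\fF$ with half-spaces.
\end{remark}

We first build $\sP_K$ from the random variables used in
\eqref{eq:coupling}. Put $u_k:=u_K(\eta_k)$ and
$t_k:=s_k\langle\eta_k,u_k\rangle$.

\begin{lemma}
  \label{lem:poisson}
  The point process $\{(t_k,\eta_k,u_k):k\geq1\}$ is distributed as
  $\sP_K$.
\end{lemma}
\begin{proof}
  By (A4), the pairs $(s_k,\eta_k)$ form a Poisson process on
  $(0,\infty)\times\Sigma$ with intensity measure
  \begin{displaymath}
    d\,\dd s\,\nu(\dd y)
    =V_d(K)^{-1}\langle y,u_K(y)\rangle\,\dd s\,\sH^{d-1}(\dd y).
  \end{displaymath}
  The substitution $t=s\langle y,u_K(y)\rangle$ turns this measure into
  $V_d(K)^{-1}\,\dd t\,\sH^{d-1}(\dd y)$, and the mapping property in
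  (A4) yields the claim.
\end{proof}

By Lemmas~\ref{lem:sample} and~\ref{lem:poisson}, we may assume from
now on that $\Xi_n=\{\xi_{n,1},\dots,\xi_{n,n}\}$ and
$\sP_K=\{(t_k,\eta_k,u_k):k\geq1\}$. For $z=(x,C)\in\RM$, define
\begin{align*}
  \phi_{n,k}(z)&:=n\Big(1-\rho\big(e^{-C/n}\xi_{n,k}-x/n\big)\Big),
  &\Phi_n&:=\min_{1\leq k\leq n}\phi_{n,k},\\
  \phi_k(z)&:=s_k+\langle C\eta_k+x,\nabla\rho(\eta_k)\rangle,
  &\Phi&:=\inf_{k\geq1}\phi_k.
\end{align*}
The inequality $\phi_{n,k}(z)\geq0$ says that
$\xi_{n,k}\in e^{C/n}(K+x/n)$. By \eqref{eq:gradient}, the inequality
$\phi_k(z)\geq0$ says that $\langle-C\eta_k-x,u_k\rangle\leq t_k$. Hence,
\begin{equation}
  \label{eq:level}
  n\fX_n=\{\Phi_n\geq0\}\quad\text{and}\quad\check{\fZ}_K=\{\Phi\geq0\}.
\end{equation}

\begin{lemma}
  \label{lem:uniform}
  With probability one, $\Phi$ is finite and continuous, and
  $\Phi_n\to\Phi$ uniformly on compact sets.
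\end{lemma}
\begin{proof}
  Fix an outcome for which $s_k\to\infty$, and a compact set
  $\fL\subseteq\RM$. The exponential series gives
  \begin{equation}
    \label{eq:expansion}
    e^{-C/n}y-x/n=y-n^{-1}(Cy+x)+O(n^{-2})
  \end{equation}
  uniformly in $y\in K$ and $(x,C)\in\fL$. For a fixed $k$, we have
  $\xi_{n,k}=\eta_k-n^{-1}s_k\eta_k+o(n^{-1})$, so that
  \begin{displaymath}
    e^{-C/n}\xi_{n,k}-x/n=\eta_k-n^{-1}(s_k\eta_k+C\eta_k+x)+o(n^{-1})
  \end{displaymath}
  uniformly on $\fL$. Since $\rho$ is differentiable at $\eta_k$ and
  $\rho(\eta_k)=\langle\eta_k,\nabla\rho(\eta_k)\rangle=1$, it follows
  that
  \begin{equation}
    \label{eq:single}
    \phi_{n,k}\to\phi_k\quad\text{uniformly on $\fL$ for each fixed $k$.}
  \end{equation}

  It remains to discard large $k$. As $\rho$ is Lipschitz,
  \eqref{eq:expansion} provides a constant $M$ such that
  $|\phi_{n,k}(z)-\phi_{n,k}(0)|\leq M$ for all $z\in\fL$ and
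  $1\leq k\leq n$. Choose $m$ with $s_m>s_1+2M$. The numbers
  $\phi_{n,k}(0)=n(1-e^{-s_{n,k}/n})$ increase in $k$ and tend to $s_k$
  as $n\to\infty$. Therefore, for all sufficiently large $n$,
  \begin{displaymath}
    \phi_{n,k}(z)\geq\phi_{n,m}(0)-M\geq\phi_{n,1}(0)+M\geq\phi_{n,1}(z),
    \qquad z\in\fL,\quad m\leq k\leq n.
  \end{displaymath}
  Letting $n\to\infty$ shows that also $\phi_k\geq\phi_1$ on $\fL$ for
  all $k\geq m$. Thus, on $\fL$ we have $\Phi=\min_{k\leq m}\phi_k$ and,
  for large $n$, $\Phi_n=\min_{k\leq m}\phi_{n,k}$. Now apply
  \eqref{eq:single}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\fL$ be a nonempty compact set, and put $W_n:=\max_{\fL}\Phi_n$
  and $W:=\max_{\fL}\Phi$. These are random variables, being suprema
  over a countable dense subset of $\fL$. By \eqref{eq:level}, the two
  events in \eqref{eq:capacity} are $\{W_n\geq0\}$ and $\{W\geq0\}$, and
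  $W_n\to W$ a.s.\ by Lemma~\ref{lem:uniform}.

  Each $\phi_k$ is the sum of $E_1$ and a term that does not involve
  $E_1$. So $W-E_1$ is a function of $(E_j)_{j\geq2}$ and
  $(\eta_k)_{k\geq1}$, and thus is independent of $E_1$. Since $E_1$ has
  a density,
  \begin{equation}
    \label{eq:no-tie}
    \Prob{W=0}=0.
  \end{equation}
  Hence $\Prob{W_n\geq0}\to\Prob{W\geq0}$, which is
  \eqref{eq:capacity}. If $\fF$ is closed, then \eqref{eq:capacity}
  applies to the compact set $\fF\cap\fL$ for every compact $\fL$, and
  the second claim follows from (A5).
\end{proof}

\section{General families of affine maps}
\label{sec:families}

Under our coupling the sets converge almost surely, even if $\fF$ is
allowed to depend on $n$.

\begin{proposition}
  \label{prop:varying}
  Let $\fF_n$ and $\fF$ be deterministic closed sets in $\RM$ such that
  $\fF_n\to\fF$ in the Fell topology. Then, under the coupling of
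  Section~\ref{sec:limit},
  $(n\fX_n)\cap\fF_n\to\check{\fZ}_K\cap\fF$ a.s.\ in the Fell topology.
\end{proposition}
\begin{proof}
  We check the two conditions from (A5), using \eqref{eq:level} and
  Lemma~\ref{lem:uniform}. If points $z_n\in(n\fX_n)\cap\fF_n$ converge
  to $z$ along a subsequence, then $z\in\fF$ and
  $\Phi(z)=\lim\Phi_n(z_n)\geq0$, so that $z\in\check{\fZ}_K\cap\fF$.

  Conversely, \eqref{eq:no-tie} implies that a.s.\
  $\max_{\fF\cap\fB}\Phi\neq0$ for all closed balls $\fB$ which meet
  $\fF$ and have rational centre and radius. Hence $\{\Phi>0\}\cap\fF$
  is dense in $\check{\fZ}_K\cap\fF$. Each $z\in\{\Phi>0\}\cap\fF$ is a
  limit of points $z_n\in\fF_n$, and $z_n\in n\fX_n$ for large $n$,
  because $\Phi_n(z_n)\to\Phi(z)>0$. It remains to note that the lower
  limit of a sequence of sets is closed.
\end{proof}

\begin{example}
  Let $\HH$ be a set of pairs $(x,g)$ with $x\in\R^d$ and $g$ an
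  invertible matrix, which contains $(0,\II)$, where $\II$ is the
  identity matrix. For a small $\delta>0$, put
  \begin{displaymath}
    \fH:=\big\{(x,C)\in\RM:\|(x,C)\|\leq\delta,\ (x,\exp C)\in\HH\big\}.
  \end{displaymath}
  Then $\fX_n\cap\fH$ parametrises the pairs $(x,g)\in\HH$ near
  $(0,\II)$ for which $g(K+x)$ covers the sample. If $\fH$ is closed and
  $n\fH$ converges to a set $\fC$ in the Fell topology,
  Proposition~\ref{prop:varying} shows that $n(\fX_n\cap\fH)$ converges
  in distribution to $\check{\fZ}_K\cap\fC$. Corollary~4.3 in \cite{KMM}
  concerns the case when $\fH$ coincides near the origin with a closed
  convex cone $\fC$. The present statement also covers nonconvex cones,
  and all embedded $C^1$ submanifolds $\HH$, for which $\fC$ is the
  tangent space at $(0,\II)$.
\end{example}

\section{Appendix}
\label{sec:appendix}

The following standard results are used above.

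\smallskip\noindent
(A1) A finite convex function on $\R^d$ is (Fr\'echet) differentiable
at a point if and only if it has a unique subgradient there, which is
then its gradient; see Theorem~25.1 in \cite{Roc}.

\smallskip\noindent
(A2) A Lipschitz function $\rho:\R^d\to\R$ is differentiable almost
everywhere, and, for every Borel function $\psi\geq0$,
\begin{displaymath}
  \int_{\R^d}\psi(w)\|\nabla\rho(w)\|\,\dd w
  =\int_{\R}\int_{\{\rho=r\}}\psi\,\dd\sH^{d-1}\,\dd r;
\end{displaymath}
see Sections~3.1 and~3.4 in \cite{EG}.

\smallskip\noindent
(A3) If $E_1,\dots,E_n$ are independent exponential random variables
with a common rate, then their increasing rearrangement is distributed
as $\big(\sum_{j=1}^kE_j/(n-j+1)\big)_{k=1,\dots,n}$; see \cite{Ren}.

\smallskip\noindent
(A4) The partial sums of independent exponential random variables with
rate $\lambda$, equipped with independent marks of distribution $\nu$,
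form a Poisson process with intensity measure
$\lambda\,\dd s\otimes\nu$. The image of a Poisson process under a
measurable map is a Poisson process, whose intensity measure is the
image of the original one. See Chapters~5 and~7 in \cite{LP}.

\smallskip\noindent
(A5) A random closed set in a Euclidean space is a map $X$ with closed
values such that $\{X\cap L\neq\emptyset\}$ is an event for each compact
$L$. If $\Prob{X_n\cap L\neq\emptyset}\to\Prob{X\cap L\neq\emptyset}$
for all compact $L$, then $X_n$ converges in distribution to $X$ with
respect to the Fell topology; see Theorem~1.7.7 in \cite{Mol}. Closed
sets $F_n$ converge to $F$ in this topology if and only if $F$ contains
all subsequential limits of points $z_n\in F_n$, and each point of $F$
belongs to the lower limit of $(F_n)$, that is, is a limit of points
$z_n$ with $z_n\in F_n$ for all large $n$; see Section~12.2 in
\cite{SW}.

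\end{document}
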